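\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\KQ}{\mathsf{KQ}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caM}{\mathcal{M}}
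\newcommand{\caP}{\mathcal{P}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Mod}{\mathsf{Mod}}

\title{{\bf Spaces of $E_n$ structures on motivic $K$-theory spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homotopy type of the space of $E_\infty$ structures on algebraic $K$-theory $\KGL$ over any quasi-compact quasi-separated scheme. For odd $n$, in particular in the $A_\infty$ case, the space of $E_n$ structures is the same. For even $n$ uniqueness can fail, and we give a necessary and sufficient condition for it in terms of the $K$-groups of the base. The same results hold for the motivic Adams summand $\ML$ and for Hermitian $K$-theory $\KQ$. In particular, $\KQ$ has a unique $E_\infty$ structure over every base.
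\end{abstract}

\section{Introduction}

A multiplication on a motivic spectrum can be coherent to various degrees, from $A_\infty=E_1$ to $E_\infty$. Let $\EE$ be a commutative monoid in the motivic stable homotopy category $\SH(S)$, and let $1\le n\le\infty$. We write $\caE_n(\EE)$ for the space of $E_n$ structures on $\EE$ refining the given multiplication. It is a union of components of the derived space of maps from the operad $E_n$ to the endomorphism operad of $\EE$. The $E_n$ structure is \emph{unique} if this space is connected. We study two questions for $K$-theory spectra. What is the homotopy type of $\caE_\infty(\EE)$? For which $n$ is the $E_n$ structure unique?
\vspace{0.1in}

In topology, Baker and Richter \cite{BR} used Robinson's obstruction theory to prove that $\KU$, $\KO$ and the Adams summand have unique $E_\infty$ structures. An $E_\infty$ structure on $\KGL$ was constructed in \cite{GS}, \cite{RSO}. Naumann, Spitzweck and {\O}stv{\ae}r \cite[Theorem 1.1]{NSO} showed that it is unique when $S$ is separated, noetherian and of finite dimension. Their introduction raises the problem of finding the homotopy type of a classifying space of $E_\infty$ structures. Their final remark predicts uniqueness for Hermitian $K$-theory over bases containing $\sqrt{-1}$. For motivic Morava $E$-theories the moduli problem was treated by Mazel-Gee \cite{MG}; there the spaces of automorphisms are discrete.
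\vspace{0.1in}

Throughout, $S$ is a quasi-compact quasi-separated scheme. We write $KH(S)$ for its homotopy $K$-theory spectrum, which is $K(S)$ if $S$ is regular noetherian, and $\Omega^\infty_0$ for the base point component of an infinite loop space. Here is our main result.

\begin{theorem}\label{main}
\begin{itemize}
\item[i)] There is an equivalence
\[
\caE_\infty(\KGL)\simeq\prod_{\N}\Omega^\infty_0KH(S).
\]
\item[ii)] If $n$ is odd, the forgetful map $\caE_\infty(\KGL)\to\caE_n(\KGL)$ is an equivalence.
\item[iii)] If $n$ is even, $\KGL$ has a unique $E_n$ structure if and only if
\[
\Hom(\Q,KH_{nj-1}(S))=0=\Ext(\Q,KH_{nj}(S))\quad\text{for all }j\ge1.
\]
Otherwise some point of $\caE_n(\KGL)$ does not extend to an $E_{n+1}$ structure.
\end{itemize}
\end{theorem}

Thus the $A_\infty$ structure on $\KGL$ is already unique, and its space of $E_\infty$ refinements is contractible. Over a regular noetherian ring $A$, the space in i) is a countable product of copies of $BGL(A)^+$. For even $n$, uniqueness holds over finite fields and over $\Z$, and fails over $\Q$ and over algebraically closed fields. Over $\Z[t^{\pm1}]$ it holds exactly when $4$ divides $n$. We do not enumerate the components of $\caE_n(\KGL)$ when there is more than one.

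One may also let the underlying spectrum vary. Let $\caM_n$ be the classifying space of those $E_n$ rings in $\SH(S)$ which are isomorphic to $\KGL$ as monoids in the homotopy category.

\begin{theorem}\label{mainaut}
Let $n$ be odd or $\infty$. Then $\caM_n\simeq B\Aut_{E_\infty}(\KGL)$, every $E_n$ endomorphism of $\KGL$ is invertible, and there is an equivalence of spaces
\[
\Aut_{E_\infty}(\KGL)\simeq H^0(S,\{\pm1\})\times\Omega^\infty\map(H\Q,KH(S)).
\]
\end{theorem}

Finally, let $\KQ$ be the Hermitian $K$-theory spectrum of Calm\`es, Harpaz and Nardin \cite{CHN}, which is defined whether or not $2$ is invertible.

\begin{theorem}\label{mainKQ}
Hermitian $K$-theory $\KQ$ has a unique $E_\infty$ structure refining its multiplication in $\SH(S)$. More precisely, Theorem \ref{main} holds for $\KQ$, with $KH(S)$ replaced by the spectrum $\map(\one,\KQ)$.
\end{theorem}

This proves the prediction in \cite[Remark 6.3]{NSO} without its hypothesis on the base. Uniqueness over $\Z[\frac12,\sqrt{-1}]$-schemes was announced in \cite[\S6.3]{GRSO}. For earlier constructions of $E_\infty$ structures on $\KQ$ over $\Z[\frac12]$-schemes see \cite{LA}, \cite{HJNY}.
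\vspace{0.1in}

Our starting point is the discovery in \cite[Theorem 3.3]{NSO}, building on \cite{BR}, that the $\Gamma$-homology complex of $\KU_0\KU$ is rational of rank one. Stonek \cite{Stonek} found the analogous pattern in the higher topological Hochschild homology of $\KU$. In place of Robinson's theory we use the Goerss--Hopkins tower, in the form given to it by Pstr\k{a}gowski and VanKoughnett \cite{PV} and applied by Ramzi \cite{Ramzi}. We derive the version needed here, since its naturality in the operad is essential. A tower of obstructions does not by itself produce exotic structures, and we construct these directly.
\vspace{0.1in}

Section \ref{obs} develops the obstruction theory for a class of ring spectra specified by three axioms. Section \ref{kgl} verifies the axioms for $\KGL$ and computes its automorphisms. The exotic structures are constructed in Section \ref{exotic}. Sections \ref{adams} and \ref{hermitian} deal with the Adams summand and Hermitian $K$-theory.

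\section{Motivic obstruction theory}\label{obs}

Let $\caC$ be a compactly generated stable presentably symmetric monoidal $\infty$-category whose compact objects contain the unit $\one$ and are closed under $\wedge$. The examples we use are $\SH(S)$ and spectra. We write $\map$ for mapping spectra and $\pi_tX=[\Sigma^t\one,X]$.

A map is a \emph{profinite equivalence} if it is an equivalence modulo every prime, that is, if its fiber is rational. For such a map $Y\to X$ we have
\begin{equation}\label{fracture}
Y\simeq Y_\Q\times_{X_\Q}X.
\end{equation}

\begin{definition}
An $E_\infty$ ring $\EE$ in $\caC$ is \emph{of $K$-type} if the following hold.
\begin{itemize}
\item[(K1)] There are a connected torsion free noetherian ring $R$, and a commutative $R$-algebra $\Lambda$ with augmentation $\varepsilon\colon\Lambda\to R$ which is free of countably infinite rank over $R$. There are ring maps $R\to\pi_0\EE$ and $\Lambda\to\pi_0(\EE\wedge\EE)$, compatible with the left unit and the augmentations, such that a basis of $\Lambda$ induces an equivalence of left $\EE$-modules $\bigvee_\N\EE\simeq\EE\wedge\EE$.
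\item[(K2)] The map $\varepsilon\colon\Lambda/p\to R/p$ is flat for every prime $p$, and $\Lambda_\Q\cong R_\Q[w^{\pm1}]$ as $R_\Q$-algebras.
\item[(K3)] $\EE_\Q$ is an algebra over a direct factor $e$ of $\one_\Q$. There are an invertible $e$-module $L$, with the twist of $L\wedge L$ homotopic to the identity, and a unit $b\colon L\to\EE_\Q$ whose powers give an equivalence $\bigvee_{i\in\Z}L^i\simeq\EE_\Q$.
\end{itemize}
\end{definition}

Here $b$ is called a unit if its $\EE_\Q$-linear extension is invertible. Fix $\EE$ of $K$-type, and put $I=\ker\varepsilon$ and $F=\map(\one_\Q,\EE)$. There are exact sequences
\begin{equation}\label{homotopyF}
0\to\Ext(\Q,\pi_{t+1}\EE)\to\pi_tF\to\Hom(\Q,\pi_t\EE)\to0.
\end{equation}
By (K1), the Kronecker pairing gives for every $\EE$-module $M$ an isomorphism
\begin{equation}\label{uct}
[\Sigma^t\EE^{\wedge r},M]\cong\Hom_R(\Lambda^{\otimes_Rr},\pi_tM).
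\end{equation}

\begin{theorem}\label{general}
Suppose $\EE$ is of $K$-type.
\begin{itemize}
\item[i)] $\caE_\infty(\EE)\simeq\prod_\N\Omega^\infty_0\map(\one,\EE)$.
\item[ii)] If $n$ is odd, $\caE_\infty(\EE)\to\caE_n(\EE)$ is an equivalence.
\item[iii)] If $n$ is even and $\pi_{nj-1}F=0$ for all $j\ge1$, then $\caE_n(\EE)$ is connected.
\end{itemize}
\end{theorem}

The converse of iii) is Theorem \ref{converse}.

\subsection{The $E_n$-homology of $\Lambda$ over $R$}

Let $\caP$ be an $\infty$-operad with one color. Commutative algebras are $\caP$-algebras via $\caP\to E_\infty$. Let $\caK_\caP$ be the complex of $R$-modules corepresenting the functor which sends a complex $M$ to the space of $\caP$-algebra maps $\Lambda\to R\oplus M$ over $R$. For the trivial operad this complex is $\Lambda$. So there is a map $\Lambda\to\caK_\caP$, and we denote its fiber by $J_\caP$. Both constructions are functorial in $\caP$. For $\caP=E_n$ we write $\caK_n$ and $J_n$.

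\begin{lemma}\label{homology}
We have $\caK_\infty\simeq I/I^2\cong R_\Q$, and $J_\infty=R\oplus I^2$ is a free $R$-module of countably infinite rank. If $n$ is odd, $\caK_n\to\caK_\infty$ is an equivalence. If $n$ is even, then
\[
\caK_n\simeq\bigoplus_{j\ge0}R_\Q[nj],\qquad
J_n\simeq J_\infty\oplus\bigoplus_{j\ge1}R_\Q[nj-1].
\]
\end{lemma}

\begin{proof}
Consider the bar construction $\mathrm{Bar}\,\Lambda=R\otimes^{\mathbf L}_\Lambda R$. By the first half of (K2) its augmentation ideal vanishes modulo every prime. It is therefore rational, and equals $R_\Q[1]$ by the second half. Higher symmetric powers of $R_\Q[1]$ vanish, so $\mathrm{Bar}\,\Lambda$ is the free $E_\infty$ algebra $\Sym_R(R_\Q[1])$.

The bar construction is the suspension of augmented $E_\infty$ algebras. Hence $\caK_\infty\simeq R_\Q$ and $\mathrm{Bar}^n\Lambda\simeq\Sym_R(R_\Q[n])$. The augmentation ideal of $\mathrm{Bar}^n\Lambda$ is $\caK_n[n]$, see \cite{BM}, \cite[\S2]{Francis}. This gives $\caK_n\simeq R_\Q$ for odd $n$, and the stated formula for even $n$.

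Testing against discrete modules shows that $H_0\caK_n=I/I^2$, compatibly for $1\le n\le\infty$, and that the map from $\Lambda$ is $a\mapsto a-\varepsilon(a)$. This proves the assertion for odd $n$ and, since $\Lambda$ is free, the formulas for $J_\infty$ and $J_n$. As $R_\Q$ has projective dimension at most one, $J_\infty$ is projective. It is countably generated, and rationalizing shows it is not finitely generated. Such a module over a connected noetherian ring is free \cite[Corollary 4.5]{Bass}.
\end{proof}

\subsection{The tower}

Let $\caD$ be the $\infty$-category of additive presheaves of spectra on the compact objects of $\caC$, with the Day convolution $\otimes$ and the objectwise $t$-structure. The functor
\[
\nu\colon\caC\to\caD,\qquad \nu X=\tau_{\ge0}\map(-,X),
\]
extends the Yoneda embedding by filtered colimits. It is fully faithful and symmetric monoidal, and it preserves sums. Put $k_t=\tau_{\le t}\nu\one$. The canonical map $\Sigma\nu(\Sigma^{-1}X)\to\nu X$ is the $1$-connective cover, and it arises from the case $X=\one$ by tensoring with $\nu X$. Therefore $\nu X\otimes k_0\simeq\pi_0\nu X$. In particular, the commutative $k_0$-algebra $B=\pi_0\nu\EE$ satisfies
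\[
B\otimes_{k_0}B\simeq\pi_0\nu(\EE\wedge\EE),\qquad B\otimes_{k_0}\pi_t\nu\one\simeq\pi_t\nu\EE.
\]

The map of ordinary rings $R\to B(\one)=\pi_0\EE$ yields a symmetric monoidal functor $B\otimes_R-$ from complexes of $R$-modules to $B$-modules, with right adjoint $M\mapsto M(\one)$. By (K1), $B\otimes_R\Lambda\simeq B\otimes_{k_0}B$ as augmented commutative $B$-algebras. For a $B$-module $M$, let $\Der_\caP(B,M)$ be the space of sections of $B\oplus M\to B$ as $\caP$-algebras in $k_0$-modules. Extension of scalars to $B$ and the above adjunction give, naturally in $\caP$ and $M$,
\begin{equation}\label{derivations}
\Der_\caP(B,M)\simeq\Map_R(\caK_\caP,M(\one)).
\end{equation}

We use the following form of Milnor patching, cf.\ \cite[Theorem 16.2.0.2]{SAG}. It holds in $\caD$ and, with the same proof, for graded complexes.

\begin{lemma}\label{patching}
Let $k=k'\times_{k''}k'''$ be a pullback of connective commutative algebras in which all maps are isomorphisms on $\pi_0$. Then the symmetric monoidal $\infty$-categories of connective modules form a pullback square.
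\end{lemma}

\begin{proof}
Base change has a right adjoint, sending a compatible triple $(M',M'',M''')$ to $M'\times_{M''}M'''$. The unit is an equivalence because tensor products are exact. It remains to see that the right adjoint is conservative. Passing to cofibers, suppose it kills a nonzero triple. The lowest nonzero homotopy objects of the three modules are identified with one object $P$, and the difference map $P\oplus P\to P$ is invertible. This is absurd.
\end{proof}

Let $\caE_\caP$ be the space of $\caP$-structures on $\EE$ whose operations are homotopic to the given ones.

\begin{proposition}\label{tower}
Naturally in $\caP$, the space $\caE_\caP$ is the limit of a tower of pointed spaces $\caE_\caP^t$, with $\caE^0_\caP\simeq\ast$ and fiber sequences
\[
\caE^t_\caP\longrightarrow\caE^{t-1}_\caP\longrightarrow\Map_R(J_\caP,\pi_t\EE[t+1]),\qquad t\ge1.
\]
\end{proposition}

\begin{proof}
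For a connective commutative algebra $k$ in $\caD$ with $\pi_0k=k_0$, let $X(k)$ be the space of $\caP$-structures on the $k$-module $\nu\EE\otimes k$ which reduce to the given structure on $B$. Since $B$ is discrete, this is a condition on components.

By \eqref{uct}, a map $f\colon\EE^{\wedge r}\to\EE$ is determined up to homotopy by $\pi_0(\EE\wedge f)$. As $\pi_0\nu$ is monoidal, $f$ is determined by $\pi_0\nu f$. Full faithfulness of $\nu$ now gives $X(\nu\one)=\caE_\caP$.

Put $\caE_\caP^t=X(k_t)$. The connective $t$-truncated objects of $\caD$ and of $\Mod_{k_t}$ are the same, and $\caD_{\ge0}$ is Postnikov complete. Hence $\caD_{\ge0}\simeq\lim_t(\Mod_{k_t})_{\ge0}$ and $\caE_\caP\simeq\lim_t\caE_\caP^t$.

Postnikov towers consist of square zero extensions \cite[Corollary 7.4.1.28]{HA}. So $k_t=k_{t-1}\times_{k_0\oplus N}k_0$ with $N=\Sigma^{t+1}\pi_t\nu\one$. Lemma \ref{patching} gives a fiber sequence
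\[
X(k_t)\to X(k_{t-1})\to X(k_0\oplus N),
\]
and also an equivalence $X(k_0\oplus N)\simeq\Omega X(k_0\oplus\Sigma N)$. Put $M=B\otimes_{k_0}N=\Sigma^{t+1}\pi_t\nu\EE$. By adjunction, the $\caP$-algebra automorphisms of $B\otimes_{k_0}(k_0\oplus\Sigma N)$ which are linear over $k_0\oplus\Sigma N$ and lift the identity of $B$ form the space $\Der_\caP(B,\Sigma M)$. The loop space in question is the fiber of the map from these to module automorphisms. Thus, by \eqref{derivations},
\[
X(k_0\oplus N)\simeq\mathrm{fib}\bigl(\Der_\caP(B,\Sigma M)\to\Map_{k_0}(B,\Sigma M)\bigr)\simeq\Map_R(J_\caP,M(\one)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Part ii) follows from Lemma \ref{homology} by comparing the two towers.

In part iii), the fiber of $\caE_n^t\to\caE_n^{t-1}$ over the base point is $\Map_R(J_n,\pi_t\EE[t])$. By Lemma \ref{homology} its set of components is
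\[
\prod_{j\ge1}\Ext_\Z^{\,t-nj+1}(\Q,\pi_t\EE),
\]
which vanishes by \eqref{homotopyF} and the hypothesis. Inductively all stages are connected, and the maps between them are surjective on $\pi_1$. Hence the limit is connected.

We turn to i). Since $J_\infty$ is free, the fiber of $\caE_\infty^t\to\caE_\infty^{t-1}$ is an Eilenberg--Mac\,Lane space in degree $t$. So $\caE_\infty$ is connected and
\[
\pi_t\caE_\infty=\Hom_R(J_\infty,\pi_t\EE),\qquad t\ge1.
\]
Let $\caB$ be the free operad on one binary operation. Then $\caE_\caB$ is the component of the multiplication in $\Map(\EE\wedge\EE,\EE)$. A $\caB$-algebra map $\Lambda\to R\oplus M$ over $R$ is a linear map $\Lambda\to M$ with a nullhomotopy of its composite with
\[
\delta\colon\Lambda\otimes_R\Lambda\to\Lambda,\qquad\delta(a\otimes a')=aa'-\varepsilon(a)a'-\varepsilon(a')a.
\]
Hence $J_\caB=\Lambda\otimes_R\Lambda$, and $J_\caB\to J_\infty\subset\Lambda$ is $\delta$. The tower for $\caE_\caB$ is the one obtained by mapping $\nu(\EE\wedge\EE)$ into the Postnikov tower of $\nu\EE$. So the resulting description of $\pi_t\caE_\caB$ is \eqref{uct}, up to sign. By naturality, $\pi_t\caE_\infty\to\pi_t\caE_\caB$ is precomposition with $\pm\delta$.

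The image of $\delta$ is all of $J_\infty=R\oplus I^2$. Choose $z_1,z_2,\ldots\in\Lambda\otimes_R\Lambda$ whose images form a basis of $J_\infty$, and view them in $\pi_0(\EE\wedge\EE^{\wedge2})$. The Kronecker pairing with the $z_i$ defines the second map in
\[
\caE_\infty\longrightarrow\Map(\EE\wedge\EE,\EE)\longrightarrow\prod_\N\Omega^\infty\map(\one,\EE).
\]
The composite is bijective on $\pi_t$ for all $t\ge1$, so it is an equivalence onto a component.
\end{proof}

\subsection{Spaces of multiplicative maps}

We begin with a variant of the Hopkins--Miller rigidity argument.

\begin{lemma}\label{rigid}
Let $T$ be an $E_\infty$ ring in $\caC$ with $\map(\one_\Q,T)=0$, for example a product of $p$-complete rings. For $1\le n\le\infty$, the space $\Map_{E_n}(\EE,T)$ is equivalent to the set of ring maps $B\to\pi_0\nu T$.
\end{lemma}

\begin{proof}
The space is the limit of the spaces $\Map_{E_n}(\nu\EE,\tau_{\le t}\nu T)$, and the stage $t=0$ is the stated set. Over a given ring map $B\to\pi_0\nu T$, stage $t$ is the fiber of a map from stage $t-1$ to
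\[
\Der_{E_n}(B,\Sigma^{t+1}\pi_t\nu T)\simeq\Map_R(\caK_n,\pi_tT[t+1]).
\]
This is contractible by Lemma \ref{homology}, since $\Hom(\Q,\pi_tT)=\Ext(\Q,\pi_tT)=0$.
\end{proof}

Let $\caG$ be the $\infty$-category of complexes of $\Q$-vector spaces with an additional grading by weight, which contributes no signs. Write $\Q(i)$ for $\Q$ in weight $i$. Let $A=\Q[b^{\pm1}]$ be the free commutative algebra on $\Q(1)$ with its generator inverted.

\begin{lemma}\label{model}
There is a colimit preserving symmetric monoidal functor $\Phi\colon\caG\to\Mod_e(\caC)$ with $\Phi\Q(1)=L$ and $\Phi A\simeq\EE_\Q$ as $E_\infty$ rings.
\end{lemma}

\begin{proof}
The object $L$ defines a map from the sphere spectrum $\mathbf S$ to the Picard spectrum of $\Mod_e(\caC)$. It is zero on $\pi_1$, by the condition on the twist. Its restriction to the torsion spectrum $\tau_{\ge1}\mathbf S$ therefore lifts to the $2$-connective cover of the Picard spectrum, which is rational. So this restriction is null, and $i\mapsto L^i$ refines to a symmetric monoidal functor on $\Z$. Extending by colimits gives $\Phi$. The unit $b$ induces an $E_\infty$ map $\Phi A\to\EE_\Q$, which is an equivalence by (K3).
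\end{proof}

Let $U_n$ denote the left adjoint of the forgetful functor from $E_\infty$ algebras to $E_n$ algebras. It commutes with colimit preserving symmetric monoidal functors. In particular it commutes with $\Phi$ and with rationalization, and it preserves profinite equivalences.

\begin{proposition}\label{envelope}
If $n$ is odd, the counits $U_nA\to A$ and $U_n\EE\to\EE$ are equivalences. If $n$ is even, there are equivalences of $E_\infty$ algebras over $A$ and over $\EE$
\[
U_nA\simeq A\otimes\Sym\Bigl(\bigoplus_{j\ge1}\Q[nj]\Bigr),\qquad
U_n\EE\simeq\EE\wedge\Sym\Bigl(\bigvee_{j\ge1}\Sigma^{nj}\one_\Q\Bigr).
\]
In both cases $U_n\EE\to\EE$ is a profinite equivalence.
\end{proposition}

\begin{proof}
The algebra $U_nA$ is connective with $\pi_0U_nA=A$. The counit has an $E_\infty$ section, because $A$ is a localization of a free algebra. Taking the part of weight zero identifies $A$-modules with ungraded complexes. So $U_nA\simeq A\otimes U'$ for an augmented connective commutative $\Q$-algebra $U'$ with $\pi_0U'=\Q$.

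The $E_\infty$ derivations of $U_nA$ into an $A$-module are the $E_n$ derivations of $A$. Since $A\otimes A=A\otimes\Q[w^{\pm1}]$, the argument for \eqref{derivations} shows these are corepresented by the complex $\caK_n$ of $\Q[w^{\pm1}]$ over $\Q$. The retract $A$ accounts for the summand $\caK_\infty$. By Lemma \ref{homology}, the derived indecomposables of $U'$ are zero for odd $n$ and $\bigoplus_{j\ge1}\Q[nj]$ for even $n$. A minimal quasi-free model of $U'$ thus has only even generators, and its differential vanishes. This proves the claims for $A$.

By Lemma \ref{rigid}, $U_n\EE\to\EE$ induces an equivalence on $E_\infty$ maps into any $p$-complete $E_\infty$ ring. So it is a profinite equivalence. Its rationalization is the image under $\Phi$ of $U_nA\to A$. The claims for $\EE$ follow from \eqref{fracture}.
\end{proof}

Put $\widehat\EE=\prod_p\EE^\wedge_p$. Let $G\subset\Map_{E_\infty}(\EE,\EE)$ be the union of the components whose composite with $\EE\to\widehat\EE$ is homotopic to the canonical map. By Lemma \ref{rigid}, this can be tested on underlying maps in $\caC$.

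\begin{proposition}\label{maps}
The space $G$ is equivalent to the union of those components $x$ of $\Omega^\infty F$ for which $1+x$ is a unit in $\pi_0\EE_\Q$. The map corresponding to $x$ sends $b$ to $(1+x)b$. Moreover,
\[
\Map_{E_n}(\EE,\EE)\simeq
\begin{cases}
\Map_{E_\infty}(\EE,\EE)&n\text{ odd},\\
\Map_{E_\infty}(\EE,\EE)\times\prod_{j\ge1}\Omega^{\infty+nj}F&n\text{ even}.
\end{cases}
\]
\end{proposition}

\begin{proof}
For a rational commutative $\EE$-algebra $T$, Lemma \ref{model} shows that $f\mapsto f(b)/b$ identifies $\Map_{E_\infty}(\EE,T)$ with the space of units $GL_1T\subset\Omega^\infty\map(\one,T)$. Map $\EE$ into the arithmetic square $\EE=\EE_\Q\times_{\widehat\EE_\Q}\widehat\EE$. Since $\Map_{E_\infty}(\EE,\widehat\EE)$ is discrete, $G$ is the fiber of $GL_1\EE_\Q\to GL_1\widehat\EE_\Q$ over $1$. The fiber of $\map(\one,\EE_\Q)\to\map(\one,\widehat\EE_\Q)$ is $F$, which proves the claims about $G$. The last assertion follows from Proposition \ref{envelope}.
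\end{proof}

\section{Algebraic $K$-theory $\KGL$}\label{kgl}

\subsection{The cooperations of $\KGL$}

The axioms (K1)--(K3) are preserved by base change, with the same $R$ and $\Lambda$. In all our examples it is therefore enough to check them over $\Z$. We use Morel's decomposition of $\one[\frac12]$ into the parts $\one[\frac12]^\pm$ on which $\langle-1\rangle=\pm1$. The Hopf map $\eta$ is zero on the plus part and invertible on the minus part.

\begin{lemma}\label{KGLtype}
$\KGL$ is of $K$-type, with $R=\Z$ and $\Lambda=\KU_0\KU$.
\end{lemma}

\begin{proof}
The ring $\KU_0\KU$ consists of those $f\in\Q[w^{\pm1}]$ with $f(\Z_{(p)}^\times)\subset\Z_{(p)}$ for all $p$, and it is a free abelian group \cite{AC}, \cite{BR}. Here $w$ is the quotient of the right and left Bott elements. We have $\KGL_{**}\KGL=\KGL_{**}\otimes\KU_0\KU$ by \cite[Lemma 3.5]{NSO}. As $\KGL$ is cellular, (K1) follows.

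By Fermat's little theorem,
\begin{equation}\label{fermat}
a-a^p\in p\Lambda\quad\text{for all }a\in\Lambda.
\end{equation}
So $\Lambda/p$ is von Neumann regular and all its modules are flat. This gives (K2).

The powers of the Bott element $\beta$ give $\KGL_\Q\simeq\bigvee_i\Sigma^{2i,i}\one_\Q^+$ \cite[Corollary 14.2.17, Theorem 16.2.13]{CD}. The twist of $S^{2,1}\wedge S^{2,1}$ is $\langle-1\rangle$. Thus (K3) holds with $e=\one^+_\Q$ and $L=\Sigma^{2,1}e$.
\end{proof}

Since $\map(\one,\KGL)=KH(S)$, Theorem \ref{main} results from Lemma \ref{KGLtype}, the sequences \eqref{homotopyF}, Theorem \ref{general} and Theorem \ref{converse} below.

\subsection{The automorphisms of $\KGL$}

\begin{proof}[Proof of Theorem \ref{mainaut}]
Write $\EE=\KGL$. By transport of structure, $\caE_n(\EE)\to\caM_n$ is surjective on components, so $\caM_n$ is connected. By Proposition \ref{maps} it remains to describe $\Map_{E_\infty}(\EE,\EE)$.

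First, an element $x\in KH_0(S)$ of rank zero is nilpotent. Indeed, by continuity we may take $S$ of finite type over $\Z$. The telescope $\KGL[x^{-1}]$ vanishes over every residue field, hence it vanishes \cite[Proposition B.3]{BH}.

To an $E_\infty$ endomorphism $f$ we assign its sign, the rank of $f(\beta)/\beta$, which lies in $H^0(S,\{\pm1\})$. We claim that $G$ consists of the maps of sign $1$. The image in $KH_0(S)$ of any $x\in\pi_0F$ is infinitely divisible, so it has rank zero and is nilpotent. Hence maps in $G$ have sign $1$, and Proposition \ref{maps} gives $G\simeq\Omega^\infty F$.

Conversely, let $f$ have sign $1$. Under \eqref{uct} it corresponds to a ring map $\varphi\colon\Lambda\to KH_0(S)$ with $\varphi(w)=f(\beta)/\beta$. The composite of $\varphi$ with the rank is $\varepsilon$, as one checks rationally on $w$. So $\varphi(I)$ consists of nilpotent elements. For $a\in I$, \eqref{fermat} gives $a(1-a^{p-1})\in pI$, and $1-\varphi(a)^{p-1}$ is a unit. Therefore the ideal generated by $\varphi(I)$ is a divisible group. It maps to zero in $\pi_0\widehat\EE$, because $\Hom(\Q,\pi_0\widehat\EE)=0$. By \eqref{uct}, $f$ lies in $G$.

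Every $f\in G$ is a profinite equivalence. On $\pi_0(\EE_\Q\wedge\EE)=(\pi_0\EE_\Q)[w^{\pm1}]$ it induces the $\pi_0\EE_\Q$-algebra map $w\mapsto(1+\eta_R(x))w$, where $\eta_R$ is the right unit. The finitely many coefficients of the nilpotent Laurent polynomial $\eta_R(x)$ generate a nilpotent ideal, modulo which this map is the identity. So it is an isomorphism, and the map of free modules $\EE_\Q\wedge f$ is an equivalence. Since $\EE_\Q$ is $\EE_\Q$-local, $f_\Q$ is an equivalence. Hence so is $f$.

Finally, duality is an automorphism of the monoid $\KGL$ which sends $\beta$ to $-\beta$. It lifts to an $E_\infty$ automorphism, since $\caE_\infty(\KGL)$ is connected. We may apply it over any open and closed subscheme of $S$. Precomposition with the resulting automorphisms identifies the space of endomorphisms of any given sign with $G$.
\end{proof}

\begin{remark}
Over a finite field, Theorem \ref{mainaut} gives $\caM_\infty\simeq B\Z/2$. Over $\Z$ we get $\pi_1\caM_\infty=\Z/2$ and $\pi_i\caM_\infty=\Ext(\Q,K_i(\Z))$ for $i\ge2$. The latter group is $\widehat\Z/\Z$ for $i=5,9,13,\ldots$ and zero otherwise.
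\end{remark}

\section{Exotic $E_n$ structures}\label{exotic}

We return to an arbitrary $\EE$ of $K$-type.

\begin{theorem}\label{converse}
Let $n$ be even, $j\ge1$ and $m=nj-1$. If $\pi_mF\ne0$, there is an $E_n$ ring $\EE'$ which is equivalent to $\EE$ as an $E_1$ ring and admits no $E_{n+1}$ refinement. In particular, $\caE_n(\EE)$ is not connected.
\end{theorem}

The idea is to deform $\EE$ over an exterior algebra on a class of degree $m$, and then to specialize this class to an element of $\pi_mF$. Since $m$ is odd, the exterior algebra is free and no higher obstructions arise. The deformation is arranged so that the element dies in every $E_\infty$ ring under $\EE'$.

Consider the $E_\infty$ ring $T=e\times_{\EE_\Q}\EE$. It satisfies $T_\Q=e$, and $T\to\EE$ is a profinite equivalence.

\begin{lemma}\label{parameter}
If $\pi_mF\ne0$, there are $i\in\Z$ and a map $x\colon\Sigma^mL^i\to T$ whose composite with $T\to\EE$ is nonzero.
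\end{lemma}

\begin{proof}
Let $y\colon\Sigma^m\one_\Q\to\EE$ be nonzero, with image $\bar y\in\pi_m\EE_\Q=\bigoplus_i\pi_mL^i$. We first arrange that $\bar y$ lies in a single summand. If $\bar y\ne0$, let $g\colon\EE_\Q\to\EE_\Q$ be the projector onto a summand in which $\bar y$ has a nonzero component. Under \eqref{uct}, $g$ corresponds to an $R$-linear map $\Lambda\to\pi_0\EE_\Q$. The element $g(\bar y)$ depends only on the values of this map on the finitely many basis elements occurring in $\eta_R(\bar y)$. Clear the denominators of these values, and send all other basis elements to zero. This yields $f\colon\EE\to\EE$ such that $f(\bar y)$ is a nonzero integer multiple of $g(\bar y)$. Replace $y$ by $fy$.

Now $y\ne0$, and $\bar y$ is an element, possibly zero, of $\pi_mL^{-i}$ for some $i$. The product $yb^i\colon\Sigma^mL^i\to\EE$ is nonzero because $b$ is a unit. Its composite with $\EE\to\EE_\Q$ factors through $e$, so it lifts to $T$.
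\end{proof}

Fix such $i$ and $x$. Put $N=\Q(i)[m]\in\caG$ and $k=\Q\oplus N=\Sym(N)$.

\begin{lemma}\label{deformation}
There is a connective $E_n$ algebra $\widetilde A$ in $k$-modules, equivalent to $A\otimes k$ as an $E_1$ algebra in $k$-modules, such that the commutative $k$-algebra $\widetilde U=U_n\widetilde A$ has $\pi_0\widetilde U=A$ and $\pi_m\widetilde U=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{envelope}, $U=U_nA$ is a free commutative $A$-algebra on even generators, one of which has degree $m+1$. Send this one to a generator of the $A$-module $A\otimes\Sigma N\simeq A[m+1]$, and the others to zero. We obtain an $A$-linear derivation $\partial\colon U\to A\otimes\Sigma N$ which is surjective on $\pi_{m+1}$.

The adjoint $E_n$ derivation of $A$ defines an automorphism $\theta$ of the $E_n$ algebra $A\otimes(\Q\oplus\Sigma N)$ over $\Q\oplus\Sigma N$, lifting the identity of $A$. Apply Lemma \ref{patching} to $k=\Q\times_{\Q\oplus\Sigma N}\Q$, and let $\widetilde A$ be obtained by gluing two copies of $A$ along $\theta$. By Lemma \ref{homology}, the space of $E_1$ derivations of $A$ into $A[m+1]$ is $\Map_\Q(\Q,\Q[m+1])$, which is connected. So $\theta$ is homotopic to the identity as an $E_1$ map, and $\widetilde A\simeq A\otimes k$ as $E_1$ algebras.

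Since $U_n$ commutes with base change, $\widetilde U$ is obtained by gluing two copies of $U$ along $U_n\theta$. Hence it is the fiber of a map $D\colon U\to U\otimes\Sigma N$ whose composite with $U\otimes\Sigma N\to A\otimes\Sigma N$ is $\partial$. The latter projection is bijective on $\pi_{m+1}$, so $D$ is surjective on $\pi_{m+1}$. As $\pi_mU=0$, we get $\pi_m\widetilde U=0$. Also $\pi_0\widetilde U=\pi_0U=A$, since $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Consider the $T$-modules over $\EE$ whose map to $\EE$ is a profinite equivalence. They include $T$ and are closed under $\wedge_T$. By \eqref{fracture}, rationalization is a symmetric monoidal equivalence from their $\infty$-category to that of $e$-modules over $\EE_\Q$. Composing its inverse with $\Phi$ gives a symmetric monoidal functor
\[
\caG_{/A}\longrightarrow\Mod_T(\caC),\qquad Y\longmapsto Y^\flat=\Phi Y\times_{\EE_\Q}\EE.
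\]
We have $\Q^\flat=T$ and $A^\flat=\EE$. The fiber of $Y^\flat\to Z^\flat$ is $\Phi$ applied to the fiber of $Y\to Z$; in particular it is rational. We apply this functor to $k\to\widetilde A\to\widetilde U$, regarded over $A$ by truncation.

The algebra $k^\flat=T\vee\Phi N$ is the free commutative $T$-algebra on $\Phi N=\Sigma^mL^i$. Indeed, $T\wedge\Phi N\simeq\Phi N$, and the higher symmetric powers of $\Phi N$ vanish. So $x$ extends to a map of commutative $T$-algebras $k^\flat\to T$. Using this map, define
\[
\EE'=\widetilde A^\flat\wedge_{k^\flat}T,\qquad V=\widetilde U^\flat\wedge_{k^\flat}T.
\]
Then $\EE'\to V$ is a map of $E_n$ algebras in $T$-modules, and $V$ is commutative. By Lemma \ref{deformation}, $\widetilde A^\flat\simeq\EE\wedge_Tk^\flat$ as $E_1$ algebras in $k^\flat$-modules. Thus $\EE'\simeq\EE$ as $E_1$ algebras in $T$-modules.

We claim that $U_n\EE'\to V$ is an equivalence, where $U_n$ is formed in $\caC$. Rationally this holds because $T_\Q=e$ is a factor of $\one_\Q$ and $U_n$ commutes with $\Phi$ and base change. Next, the maps $T\to\EE'\to V$ are profinite equivalences, being base changes of $k^\flat\to\widetilde A^\flat\to\widetilde U^\flat$. So $\EE'\leftarrow T\to\EE$ are profinite equivalences of $E_n$ rings. By Proposition \ref{envelope}, the unit $\EE\to U_n\EE$ is a profinite equivalence. It follows that $\EE'\to U_n\EE'$ is one, and then that $U_n\EE'\to V$ is one. This proves the claim.

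Since $\pi_m\widetilde U=0$, the map from $N=\mathrm{fib}(k\to\Q)$ to $\tau_{\ge1}\widetilde U=\mathrm{fib}(\widetilde U\to A)$ is null. Hence $\Phi N\to k^\flat\to\widetilde U^\flat$ is null. By the definition of $V$, so is the composite
\[
\Phi N\stackrel{x}{\longrightarrow}T\longrightarrow\EE'\longrightarrow V\simeq U_n\EE'.
\]
The composite of the first two maps is nonzero by Lemma \ref{parameter}. Therefore $\EE'\to U_n\EE'$ has no retraction, and $\EE'$ has no $E_\infty$ refinement. As $n+1$ is odd, Theorem \ref{general}, ii) shows that it has no $E_{n+1}$ refinement either.
\end{proof}

\begin{remark}
Let $n$ be even. We justify the examples in the introduction; for the $K$-groups involved see \cite{Weibel}.
\begin{itemize}
\item[i)] If the groups $KH_i(S)$ are finitely generated, the condition in Theorem \ref{main}, iii) says that $KH_{nj}(S)$ is finite for all $j\ge1$. This holds for finite fields and rings of integers in number fields. The group $K_{2i}(\Z[t^{\pm1}])=K_{2i}(\Z)\oplus K_{2i-1}(\Z)$, $i\ge1$, is infinite exactly for $2i=6,10,14,\ldots$. So over $\Z[t^{\pm1}]$ the condition holds if and only if $4\mid n$.
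\item[ii)] The group $K_{n-1}$ of an algebraically closed field contains $\Q_\ell/\Z_\ell$ for $\ell$ prime to the characteristic, so uniqueness fails.
\item[iii)] The group $K_n(\Q)$ maps onto a subgroup of finite index in $\bigoplus_p\Z/(p^{n/2}-1)$. This subgroup is reduced, torsion and unbounded, so $\Ext(\Q,-)$ does not vanish on it \cite[\S54]{Fuchs}. Hence $\Ext(\Q,K_n(\Q))\ne0$, and uniqueness fails over $\Q$.
\item[iv)] The topological spectrum $\KU$ is of $K$-type, by the proof of Lemma \ref{KGLtype}. Thus $\caE_n(\KU)$ is disconnected for every even $n$, whereas $\caE_\infty(\KU)\simeq\prod_\N BU$.
\end{itemize}
\end{remark}

\section{The motivic Adams summand $\ML$}\label{adams}

Fix a prime $p$. The $E_\infty$ ring $\ML$ of \cite[\S5]{NSO} is the Landweber exact summand in
\[
\KGL_{(p)}\simeq\bigvee_{i=0}^{p-2}\Sigma^{2i,i}\ML.
\]
Over a general scheme we define it by base change from $\Z$.

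\begin{theorem}
Theorem \ref{main} holds for $\ML$, with $KH(S)$ replaced by $\map(\one,\ML)$.
\end{theorem}

\begin{proof}
We check that $\ML$ is of $K$-type with $R=\Z_{(p)}$ and $\Lambda=\LL_0\LL$, where $\LL$ is the topological Adams summand. By \cite[Lemma 5.2 and the proof of Lemma 5.3]{NSO}, $\Lambda$ is free, $\Lambda_\Q=\Q[w^{\pm(p-1)}]$, and $\ML_{**}\ML=\ML_{**}\otimes_R\Lambda$. Cellularity gives (K1). Since $\Lambda$ is a subring and an additive summand of $(\KU_0\KU)_{(p)}$, it satisfies \eqref{fermat}, whence (K2).

For (K3) take $L=\Sigma^{2p-2,p-1}\one_\Q^+$ and $b=v_1$, which maps to a unit multiple of $\beta^{p-1}$. The sum of $p-1$ shifted copies of $\bigvee_iL^i\to\ML_\Q$ is, up to units, the equivalence for $\KGL_\Q$ in Lemma \ref{KGLtype}. So this map is an equivalence.
\end{proof}

\section{Hermitian $K$-theory $\KQ$}\label{hermitian}

The $E_\infty$ ring $\KQ$ is stable under base change \cite[\S8.2]{CHN}. By Theorems \ref{general} and \ref{converse}, Theorem \ref{mainKQ} is therefore a consequence of the next statement.

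\begin{proposition}\label{KQtype}
Over $\Z$, the ring $\KQ$ is of $K$-type, with $R=\pi_0\KQ$ and $\Lambda=\pi_0(\KQ\wedge\KQ)$.
\end{proposition}

We do not need a presentation of $\Lambda$. We obtain flatness from quaternionic Grassmannians, as in Ananyevskiy's study of Witt theory \cite{Ananyevskiy}, and then examine the two irreducible components of $\mathrm{Spec}\,R$. The following known facts are used. The base is $\Z$ throughout.

\begin{itemize}
\item[(a)] There is a unit $\alpha\in\pi_{8,4}\KQ$, which the forgetful ring map $\KQ\to\KGL$ sends to $\beta^4$. The forgetful map is invariant under duality and identifies $\KGL$ with $\KQ/\eta$. See \cite[\S8.1]{CHN}, \cite[\S2]{KRO}.

\item[(b)] We have $R=\Z[u]/(u^2-1)$ with $u=\langle-1\rangle$. The group $\pi_{4,2}\KQ$ is infinite cyclic, generated by the class $\tau$ of the symplectic plane, which maps to $2\beta^2$. See \cite[\S3.2]{nine}, \cite[\S2]{AKR}.

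\item[(c)] $\KQ$ is a sequential colimit of $(4i,2i)$-suspensions of the suspension spectrum of $\Z\times\mathrm{HGr}$, and it is symplectically oriented \cite[Theorems 2.2, 2.3 and the proof of the latter]{AKR}. The finite quaternionic Grassmannians are stably finite cell objects \cite[\S3]{RSOcell}, and their $\KQ$-cohomology is free on finitely many classes in bidegrees $(4i,2i)$ \cite[\S11]{PW}.

\item[(d)] Global sections give a symmetric monoidal equivalence from $\SH(\Z)[\frac12]^-$ to spectra with $2$ inverted, because the real spectrum of $\Z$ is a point \cite[Theorem 35]{Bachmann}. It sends $S^{p,q}$ to $S^{p-q}$. It sends $\KQ[\frac12]^-=\KW[\frac12]$ to symmetric $L$-theory $L^s(\Z)[\frac12]\simeq L(\mathbf R)[\frac12]$ \cite[\S8.1]{CHN}, \cite[\S2]{KRO}, which is $\KO[\frac12]$ as a ring spectrum \cite{LN}.
\end{itemize}

Consider the commutative graded rings
\[
P=\bigoplus_i\pi_{4i,2i}\KQ,\qquad\Gamma=\bigoplus_i\pi_{4i,2i}(\KQ\wedge\KQ),
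\]
graded by $i$, so that $P_0=R$ and $\Gamma_0=\Lambda$. By (b), $u\tau=\tau$. Thus $\tau^2\alpha^{-1}$ is a multiple of $1+u$, and comparing ranks gives $\tau^2=2(1+u)\alpha$.

By (c) and duality, $\KQ\wedge\KQ$ is a filtered colimit of finite sums of modules $\Sigma^{4i,2i}\KQ$. Hence $\Gamma$ is flat over $P$, and
\begin{equation}\label{flatbasechange}
\pi_{**}(M\wedge\KQ)\cong\pi_{**}M\otimes_P\Gamma
\end{equation}
for every $\KQ$-module $M$.

\begin{lemma}\label{KQrational}
Axiom (K3) holds with $e=\one_\Q$, $L=\Sigma^{4,2}\one_\Q^+\vee\Sigma^{8,4}\one_\Q^-$ and $b=(\tau,\alpha)$.
\end{lemma}

\begin{proof}
The twist is trivial since $u^2=1$. On the minus part, the assertion follows from (d), as $\alpha$ becomes a unit in $\pi_4\KO_\Q$.

On the plus part $\tau$ is a unit and $\eta=0$. By (a), $\KQ_\Q^+\to\KGL_\Q$ is split injective. It factors through the summand $W=\bigvee_i\Sigma^{4i,2i}\one_\Q^+$ fixed by duality. The powers of $\tau$ give a map $W\to\KQ_\Q^+$ whose composite with $\KQ_\Q^+\to W$ is invertible, by (b). So both maps are equivalences.
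\end{proof}

Put $\Lambda^+=\KU_0\KU\cap\Q[w^{\pm2}]$. This subring of $\KU_0\KU$ has torsion free quotient group. It is therefore free of infinite rank and satisfies \eqref{fermat}. In particular, $\Lambda^+/2$ is an infinite Boolean ring.

As $\eta$ acts trivially on $\KGL$, (a) shows that $\KGL\wedge\KQ\to\KGL\wedge\KGL$ is split injective. Lemma \ref{KQrational} determines the image on $\pi_0$ rationally, so
\begin{equation}\label{plus}
\pi_0(\KGL\wedge\KQ)=\Lambda^+.
\end{equation}
By (d), $\Gamma_i[\frac12]/(u+1)=\pi_{2i}(\KO\wedge\KO)[\frac12]$. Taking the invariants of the two complex conjugations on $\KU_*\KU[\frac12]$, we find
\begin{equation}\label{minus}
\Lambda[\tfrac12]/(u+1)\cong\Lambda^+[\tfrac12]\ \text{ as rings},\qquad\Gamma_1[\tfrac12]/(u+1)=0.
\end{equation}

\begin{lemma}\label{degreezero}
$\Lambda$ is flat over $R$, $\Gamma=P\otimes_R\Lambda$, and $\Lambda/(u-1)=\Lambda^+$.
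\end{lemma}

\begin{proof}
We have $P/\tau=R'[\alpha^{\pm1}]$ with $R'=R/(2+2u)$. Since $\Gamma/\tau$ is flat over $P/\tau$, its part $C=\Gamma_1/\tau\Lambda$ of degree one is flat over $R'$. By \eqref{minus}, $C[\frac12]=0$.

The only prime of $R'$ containing $2$ is $(2,u-1)$. Put $\overline\Gamma=\Gamma/(2,u-1,\tau)$. By \eqref{flatbasechange} and \eqref{plus},
\[
\Lambda^+/2=\overline\Gamma_0\oplus\beta^{-2}\overline\Gamma_1,
\]
and this is a $\Z/2$-grading of the ring $\Lambda^+/2$. An odd element of a graded Boolean ring equals its square, so it is zero. Thus $C/(2,u-1)=\overline\Gamma_1=0$. A flat module over a noetherian ring vanishes if all its fibers do. Hence $C=0$, and $\Gamma$ is generated by $\Lambda$ over $P$.

By Lazard's theorem, $\Gamma$ is the colimit of the filtered category of finite free graded $P$-modules mapping to it. Every such map now factors through a finite free module with basis in degree zero, so these modules are cofinal. This proves the first two assertions. The third follows from \eqref{flatbasechange} and \eqref{plus}.
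\end{proof}

\begin{lemma}\label{free}
$\Lambda$ is a free $R$-module of countably infinite rank.
\end{lemma}

\begin{proof}
We first show that the torsion free ring $\Lambda^-=\Lambda/(u+1)$ is a free abelian group. By \eqref{minus}, $\Lambda^-_\Q=\Q[t^{\pm1}]$ and $\Lambda^-[\frac12]$ is free over $\Z[\frac12]$. Let $H_d\subset\Lambda^-$ consist of the Laurent polynomials with exponents in $[-d,d]$. Then $H_d[\frac12]$ is a submodule of finite rank in a free $\Z[\frac12]$-module, so it is finitely generated.

The infinite Boolean ring $\Lambda^-/2=\Lambda^+/2$ has infinitely many maximal ideals $\mathfrak n$. For each of them $\Lambda^-_{\mathfrak n}/2=\bF_2$, and so $\Lambda^-_{\mathfrak n}/2^r=\Z/2^r$ for all $r$. We obtain infinitely many ring maps $\Lambda^-\to\Z_2$. They take distinct values on $t$ in $\Q_2^\times$, because each is determined by that value. Evaluate at $2d+1$ of these values and invert the Vandermonde matrix. This shows that the coefficients of elements of $H_d$ have bounded $2$-adic denominators. Hence $H_d$ is finitely generated. The quotients $H_{d+1}/H_d$ are torsion free, so $\Lambda^-=\bigcup_dH_d$ is free.

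Since $R=\Z\times_{\bF_2}\Z$ and $\Lambda$ is flat, $\Lambda=\Lambda^+\times_{\Lambda^+/2}\Lambda^-$. A module patched from projective modules over such a square is projective \cite[Theorem 2.1]{Milnor}. As $\Lambda$ is countable and not finitely generated, the lemma follows from \cite[Corollary 4.5]{Bass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KQtype}]
The ring $R$ is connected, noetherian and torsion free. Axiom (K1) follows from Lemmas \ref{degreezero} and \ref{free}, the isomorphism \eqref{flatbasechange} and the cellularity of $\KQ$. Axiom (K3) is Lemma \ref{KQrational}.

It remains to check (K2). We have $\Lambda[\frac12]\cong\Lambda^+[\frac12]\times\Lambda^+[\frac12]$ over $R[\frac12]=\Z[\frac12]\times\Z[\frac12]$. So $\Lambda_\Q\cong R_\Q[t^{\pm1}]$, and $\Lambda/p$ is von Neumann regular for odd $p$.

For $p=2$, let $\mathfrak n$ be the kernel of $\Lambda\to R\to\bF_2$. The ring $R/2$ is local, with nilpotent maximal ideal $(u-1)$. The map $R/2\to(\Lambda/2)_{\mathfrak n}$ is surjective modulo $u-1$, because $\Lambda^+/2$ is Boolean. Hence it is surjective. It has the retraction $\varepsilon$, so it is an isomorphism. Thus $\varepsilon\colon\Lambda/2\to R/2$ is a localization, and in particular flat.
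\end{proof}

\begin{remark}
Inverting $\eta$ in Proposition \ref{KQtype} shows that Witt theory $\KW=\KQ[\eta^{-1}]$ is of $K$-type, with the same $R$ and $\Lambda$ and with $e=\one_\Q^-$. So Theorem \ref{mainKQ} holds for $\KW$ as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J.~F. Adams and F.~W. Clarke, Stable operations on complex $K$-theory, \emph{Illinois J. Math.} 21 (1977).

\bibitem{Ananyevskiy} A. Ananyevskiy, Stable operations and cooperations in derived Witt theory with rational coefficients, arXiv:1504.04848.

\bibitem{AKR} K. Arun Kumar and O. R\"ondigs, A cellular absolute motivic ring spectrum representing Hermitian $K$-theory, arXiv:2411.14857.

\bibitem{Bachmann} T. Bachmann, Motivic and real \'etale stable homotopy theory, \emph{Compos. Math.} 154 (2018).

\bibitem{BH} T. Bachmann and M. Hoyois, Norms in motivic homotopy theory, \emph{Ast\'erisque} 425 (2021).

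\bibitem{BR} A. Baker and B. Richter, On the $\Gamma$-cohomology of rings of numerical polynomials and $E_\infty$ structures on $K$-theory, \emph{Comment. Math. Helv.} 80 (2005).

\bibitem{Bass} H. Bass, Big projective modules are free, \emph{Illinois J. Math.} 7 (1963).

\bibitem{BM} M. Basterra and M.~A. Mandell, Homology of $E_n$ ring spectra and iterated $THH$, \emph{Algebr. Geom. Topol.} 11 (2011).

\bibitem{nine} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, Hermitian $K$-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings, arXiv:2009.07225.

\bibitem{CHN} B. Calm\`es, Y. Harpaz and D. Nardin, A motivic spectrum representing hermitian $K$-theory, arXiv:2402.15136.

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Francis} J. Francis, The tangent complex and Hochschild cohomology of $E_n$-rings, \emph{Compos. Math.} 149 (2013).

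\bibitem{Fuchs} L. Fuchs, \emph{Infinite abelian groups I}, Academic Press, 1970.

\bibitem{GS} D. Gepner and V. Snaith, On the motivic spectra representing algebraic cobordism and algebraic $K$-theory, \emph{Doc. Math.} 14 (2009).

\bibitem{GRSO} J.~J. Guti\'errez, O. R\"ondigs, M. Spitzweck and P.~A. {\O}stv{\ae}r, Motivic slices and colored operads, arXiv:1012.3301.

\bibitem{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin and M. Yakerson, Hermitian $K$-theory via oriented Gorenstein algebras, arXiv:2103.15474.

\bibitem{KRO} H. Kolderup, O. R\"ondigs and P.~A. {\O}stv{\ae}r, Hermitian $K$-theory and Milnor--Witt motivic cohomology over $\Z$, arXiv:2509.16404.

\bibitem{LN} M. Land and T. Nikolaus, On the relation between $K$- and $L$-theory of $C^*$-algebras, \emph{Math. Ann.} 371 (2018).

\bibitem{LA} A. L\'opez-\'Avila, \emph{$E_\infty$-ring structures in motivic Hermitian $K$-theory}, PhD thesis, Universit\"at Osnabr\"uck.

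\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{MG} A. Mazel-Gee, $E_\infty$ automorphisms of motivic Morava $E$-theories, arXiv:1901.05713.

\bibitem{Milnor} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.

\bibitem{NSO} N. Naumann, M. Spitzweck and P.~A. {\O}stv{\ae}r, Existence and uniqueness of $E_\infty$ structures on motivic $K$-theory spectra, arXiv:1010.3944.

\bibitem{PW} I. Panin and C. Walter, Quaternionic Grassmannians and Borel classes in algebraic geometry, arXiv:1011.0649.

\bibitem{PV} P. Pstr\k{a}gowski and P. VanKoughnett, Abstract Goerss--Hopkins theory, arXiv:1904.08881.

\bibitem{Ramzi} M. Ramzi, Separability in homotopical algebra, arXiv:2305.17236.

\bibitem{RSO} O. R\"ondigs, M. Spitzweck and P.~A. {\O}stv{\ae}r, Motivic strict ring models for $K$-theory, \emph{Proc. Amer. Math. Soc.} 138 (2010).

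\bibitem{RSOcell} O. R\"ondigs, M. Spitzweck and P.~A. {\O}stv{\ae}r, Cellularity of hermitian $K$-theory and Witt theory, arXiv:1603.05139.

\bibitem{Stonek} B. Stonek, Higher topological Hochschild homology of periodic complex $K$-theory, \emph{Topology Appl.} 282 (2020).

\bibitem{Weibel} C.~A. Weibel, \emph{The $K$-book}, American Mathematical Society, 2013.

\end{thebibliography}
\end{document}
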